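# Algebraic K-theory of matrix rings with ideal entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi decomposed the K-theory of two families of matrix subrings over a $\mathbb Z/p^m$-algebra, after inverting $p$. We give a formula for every matrix subring whose off-diagonal entries are ideals. For tiled rings we give a necessary and sufficient condition for a uniform decomposition of Xi's kind. We also exhibit a $3\times3$ ring that has no decomposition of that kind in any nonnegative degree. For Xi's own rings we prove an integral decomposition over an arbitrary ring. For his rings attached to posets, we show that the integral error is governed by the homology of the poset.

## 1. Introduction

Let $R$ be a unital ring and $[n]=\{1,\dots,n\}$. Ideals are two-sided, and $K$ is nonconnective K-theory.

A *matrix subring* is a subring $\Lambda=(\Lambda_{ij})\subseteq M_n(R)$ in which each $R_i:=\Lambda_{ii}$ is a unital subring of $R$ and each $\Lambda_{ij}$ with $i\ne j$ is an ideal of $R$. It is *tiled* if all $R_i=R$. For $A\subseteq[n]$, we write $M_A$ for matrices indexed by $A$.

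### Known results

Xi [X] considers the following two families.

* The ring $S$ has $S_{ii}=R$, $S_{ij}=I$ for $i>j$, and $S_{ij}=I_{ij}\subseteq I$ for $i<j$. The ideals $I_{ij}$ shrink as one moves up or to the right, and $I_{ik}I_{kj}\subseteq I_{ij}$.
* The ring $T$ has diagonal $R,R_2,\dots,R_n$. Its other entries are $T_{i1}=I$, $T_{ij}=I_j$ for $i<j$, and $T_{ij}=I_{ij}$ for $i>j\ge2$. Here $I\supseteq I_2\supseteq\dots\supseteq I_n$, $I_j\subseteq R_j$, $I_j\subseteq I_{ij}\subseteq I$ and $I_{ik}I_{kj}\subseteq I_{ij}$.

His main theorem [X, Theorem 1.1], which extends work of Keating and of Guo–Kuku, says that
$$E(S)\simeq E(R)\oplus\bigoplus_{j=2}^nE(R/I_{j-1,j}),\qquad E(T)\simeq E(R)\oplus\bigoplus_{j=2}^nE(R_j/I_j)\tag{1}$$
for $E=K_*[1/p]$, when $p$ is nilpotent in $R$. He also proves (1) for mod-$p$ K-groups when $1/p\in R$ and $p\not\equiv2\pmod 4$. Integrally, he proves it for $K_0$, and in all degrees when $I=R$.

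Xi asks whether (1) always holds integrally [X, §5]. He also asks for a formula for $\left(\begin{smallmatrix}R&I\\J&R\end{smallmatrix}\right)$ in terms of quotients of $R$ ([X, §7], [CX1, Introduction]).

The strongest later decompositions known to me are those of Chen and Xi [CX1, CX2]. They are integral, but need projectivity or finiteness hypotheses. For example, [CX1, Corollary 1.3] treats tiled rings with $\Lambda_{ij}=J^{i-j}$ for $i>j$, where ${}_RJ$ is finitely generated projective. Land and Tamme [LT1, LT2] describe the failure of excision in general by means of ring spectra.

### New results

An *excisive theory* is a functor $E$ from nonunital rings to spectra with the following properties.

* **(E1)** $E(J)\to E(A)\to E(A/J)$ is a fibre sequence for every ideal $J\subseteq A$.
* **(E2)** $E$ vanishes on locally nilpotent rings.
* **(E3)** The $r$ corner inclusions $A\to M_r(A)$ all induce the same isomorphism on $E_*$.

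Weibel's homotopy K-theory $KH$ is an example. Moreover, $K(A)[1/p]\simeq KH(A)[1/p]$ if $p$ is nilpotent in $A$; $K(A)/p\simeq KH(A)/p$ if $1/p\in A$; and $K\simeq KH$ on regular noetherian rings [We, IV.12]. So results about excisive theories apply in both of Xi's settings, with no condition on $p$ modulo 4.

**Theorem 1 (all matrix subrings).** Let $\Lambda$ be any matrix subring. For $\emptyset\ne\sigma\subseteq[n]$ put $\Lambda_\sigma=\bigcap_{i,j\in\sigma}\Lambda_{ij}$. For every excisive theory,
$$E(\Lambda)\simeq\operatorname*{hocolim}_\sigma E(\Lambda_\sigma),$$
where the subsets are ordered by reverse inclusion. In particular, there is a spectral sequence with first page $\bigoplus_{|\sigma|=a+1}E_b(\Lambda_\sigma)$ converging to $E_{a+b}(\Lambda)$.

Next we determine when this colimit is a sum as in (1). For a prime ideal $\mathfrak p$ of $R$, write $i\preceq j$ if $\Lambda_{ij}\not\subseteq\mathfrak p$. This is a preorder on $[n]$. Let $\pi(\mathfrak p)$ be the partition into its equivalence classes, which we call *blocks*.

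**Theorem 2 (trees).** Take a tree on $[n]$ with root $o$, and write $j'$ for the parent of $j\neq o$. Suppose that $R_j\subseteq R_{j'}$ for all $j\ne o$, and that every block of every $\pi(\mathfrak p)$ is connected in the tree. Then, for every excisive theory,
$$E(\Lambda)\simeq E(R_o)\oplus\bigoplus_{j\ne o}E(R_j/\Lambda_{jj'}\Lambda_{j'j}).$$

The two formulas (1) are special cases, with the tree a path and a star respectively.

Let $\mathcal P$ be a set of partitions of $[n]$ containing the partition $\delta$ into singletons. A tiled ring has *type* $\mathcal P$ if every $\pi(\mathfrak p)$ lies in $\mathcal P$.

A $\mathbb Z$-basis $f_1,\dots,f_n$ of the functions $[n]\to\mathbb Z$ is *adapted* to $\mathcal P$ if, for each $\pi\in\mathcal P$, the group of functions constant on the blocks of $\pi$ is spanned by a subset of the basis. An *ideal expression* is built from the symbols $0$, $R$ and $\Lambda_{ij}$ by finite sums, products and intersections.

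**Theorem 3 (exact criterion).** The following are equivalent.

1. $\mathcal P$ has an adapted basis.
2. There are ideal expressions $\mathfrak a_1,\dots,\mathfrak a_r$ such that $E(\Lambda)\simeq\bigoplus_sE(R/\mathfrak a_s)$ for all excisive theories and all tiled rings of type $\mathcal P$.
3. There are ideal expressions $\mathfrak a_1,\dots,\mathfrak a_r$ such that $K_0(\Lambda)[1/p]\cong\bigoplus_sK_0(R/\mathfrak a_s)[1/p]$ as abstract groups, for all primes $p$, all finitely generated commutative $\mathbb F_p$-algebras $R$ of dimension at most one, and all tiled rings of type $\mathcal P$ over $R$.

Given an adapted basis, one may take $\mathfrak a_s=\sum_{f_s(i)\ne f_s(j)}\Lambda_{ij}\Lambda_{ji}$ for $1\le s\le n$.

**Theorem 4 (a ring with no decomposition).** There is a $3\times3$ tiled ring $\Lambda$ over a finitely generated commutative $\mathbb F_5$-algebra $R$ with the following property. For every $m\ge0$, the group $K_m(\Lambda)[1/5]$ is not isomorphic to a direct sum of groups $K_m(R/\mathfrak a)[1/5]$, for any choice of ideals $\mathfrak a$.

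The remaining results are integral, and $R$ is arbitrary unless stated otherwise. Gradings are homological.

**Theorem 5 (integral form of Xi's theorem).**

(a) There are connective dg rings $Q_j$ and $Q'_j$, given by the cone formula (4) below, such that
$$K(S)\simeq K(R)\oplus\bigoplus_{j=2}^nK(Q_j),\qquad K(T)\simeq K(R)\oplus\bigoplus_{j=2}^nK(Q'_j).$$
They satisfy
$$H_0Q_j=R/II_{j-1,j},\qquad H_0Q_j'=R_j\Big/\Big(II_j+\sum_{l>j}I_lI_{lj}\Big).$$
For $K_m$ with $m\le1$, each dg ring may be replaced by its $H_0$.

(b) Let $R$ be commutative and the $I_{j-1,j}$ finitely generated. The resulting map $K(S)\to K(R)\oplus\bigoplus_jK(R/I_{j-1,j})$ is an equivalence if and only if it is injective on $K_1$, if and only if $II_{j-1,j}=I_{j-1,j}$ for all $j$.

(c) Let $\Lambda=\left(\begin{smallmatrix}R&I\\J&R\end{smallmatrix}\right)$, with $I$ and $J$ arbitrary. Then $K(\Lambda)\simeq K(R)\oplus K(Q)$, where $Q\simeq\operatorname{cone}(J\otimes^L_RI\to R)$. The map $K(\Lambda)\to K(R)\oplus K(R/JI)$ is an equivalence if $\operatorname{Tor}^R_d(R/J,R/I)=0$ for all $d\ge2$. For commutative $R$ the converse holds: if $d\geq2$ is least with this Tor group nonzero, then that group is $\pi_d$ of the fibre.

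Example 6.2 answers both of Xi's questions in the negative.

Finally, let $P$ be a poset with $n\ge1$ elements and $I$ an ideal of $R$. Define $\Gamma$ by $\Gamma_{ij}=R$ if $i\ge j$, and $\Gamma_{ij}=I$ otherwise. The inclusion in $M_n(R)$, together with all but one of the diagonal entries modulo $I$, gives a map
$$\varphi:K(\Gamma)\to K(R)\oplus K(R/I)^{n-1}.$$
Xi shows that the two sides agree after inverting $p$, when $p$ is nilpotent in $R$ [X, §4]. Let $C$ be the integral chain complex of the order complex of $P$, and put $\tilde C=\ker(C\to\mathbb Z)$.

**Theorem 6 (posets).** Put $\Theta=(R/I\otimes_R^LI)\otimes_{\mathbb Z}\tilde C$.

(a) If $\Theta$ is acyclic, then $\varphi$ is an equivalence.

(b) If $R$ is commutative and $H_d\Theta$ is the lowest nonzero homology group of $\Theta$, then the lowest nonzero homotopy group of $\operatorname{fib}\varphi$ is $\pi_{d+1}\cong H_d\Theta$.

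In particular, $\varphi$ is an equivalence for all $(R,I)$ if and only if $\tilde H_*(P;\mathbb Z)=0$.

The tools are standard: excision, localization, and Waldhausen's connectivity theorem. Theorem 1 is modelled on Čech descent. The dg ring in Theorem 5(c) has the same form as a ring in [LT2, Theorem A], where related work of J. Smith is credited. I claim no novelty for $K_1$ of classical tiled orders, which has been studied separately by Keating and by Peng–Guo.

## 2. Reduction to layers

Given a chain of ideals $0=\mathfrak c_0\subseteq\dots\subseteq\mathfrak c_m=R$, call the nonunital ring $L=\mathfrak c_t/\mathfrak c_{t-1}$ a *layer*. For an additive subgroup $X\subseteq R$, let $\operatorname{gr}X$ be the image of $X\cap\mathfrak c_t$ in $L$.

**Lemma 2.1.** For every finite set $\mathcal I$ of ideals there is a chain in which each layer $L$ has one of the following properties.

(a) $L$ is locally nilpotent.

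(b) There is a prime $\mathfrak p$ such that, for $J\in\mathcal I$, we have $\operatorname{gr}J=0$ if $J\subseteq\mathfrak p$, and $\operatorname{gr}J=L$ otherwise.

*Proof.* Say that $J$ *covers* $\mathfrak c'/\mathfrak c$ if $\mathfrak c'\subseteq\mathfrak c+J$, and *avoids* it if $J\cap\mathfrak c'\subseteq\mathfrak c$. These mean $\operatorname{gr}J=L$ and $\operatorname{gr}J=0$ respectively. Both properties survive refinement of the chain. Inserting $\mathfrak c+(J\cap\mathfrak c')$ divides a layer into one that $J$ covers and one that $J$ avoids. So we may arrange that every $J\in\mathcal I$ covers or avoids every layer.

The prime radical of a ring is locally nilpotent. Hence, if $\mathfrak c'/\mathfrak c$ is not locally nilpotent, some prime $\mathfrak p$ contains $\mathfrak c$ but not $\mathfrak c'$. If $J$ covers the layer, then $J\not\subseteq\mathfrak p$. If $J$ avoids it, then $J\mathfrak c'\subseteq\mathfrak p$, so $J\subseteq\mathfrak p$. ∎

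We use the lemma as follows. Every ring in §§3–4 is a ring of matrices whose entries are subquotients $X/Y$ of $R$. The chain filters such a ring by ideals, and the graded pieces have entries $\operatorname{gr}X/\operatorname{gr}Y$. All our ring maps preserve these filtrations.

By (E1), applying $E$ gives finitely filtered spectra, whose graded pieces are the values of $E$ on the graded rings. We can form homotopy colimits, linear combinations of maps, and inverses of filtered equivalences among filtered spectra. Therefore a map constructed in this way is an equivalence if it is one on each layer.

On a layer of type (a), all terms vanish by (E2). So only layers of type (b) need checking. We always take $\mathcal I$ to contain the finitely many ideals that occur in the argument.

Fix a layer of type (b), with prime $\mathfrak p$. If $i\ne j$ lie in one block of $\pi(\mathfrak p)$, then $\operatorname{gr}R_i\supseteq\operatorname{gr}(\Lambda_{ij}\Lambda_{ji})=L$. Thus $L_B:=\operatorname{gr}R_i$ depends only on the block $B$ containing $i$.

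**Lemma 2.2.** The inclusion $\prod_BM_B(L_B)\to\operatorname{gr}\Lambda$ is an $E$-equivalence.

*Proof.* For $i\ne j$, the $(i,j)$ entry of $\operatorname{gr}\Lambda$ is $L$ if $i\preceq j$, and zero otherwise. The entries outside the diagonal blocks therefore form a nilpotent ideal complementary to the given subring. Apply (E1) and (E2). ∎

## 3. Proof of Theorem 1

For nonempty $A\subseteq[n]$, let $\mathcal T(A)$ be the set of pairs $(\rho,\sigma)$ with $\emptyset\ne\rho\subseteq\sigma\subseteq A$. Order it by setting $(\rho,\sigma)\le(\rho',\sigma')$ if $\rho\subseteq\rho'$ and $\sigma\supseteq\sigma'$. This poset is contractible, because
$$(\rho,\sigma)\ge(\rho,A)\le(A,A).$$

The nonunital subrings $M_\rho(\Lambda_\sigma)\subseteq\Lambda$ increase along $\mathcal T=\mathcal T([n])$. They give a map
$$\alpha:\operatorname*{hocolim}_{\mathcal T}E(M_\rho(\Lambda_\sigma))\to E(\Lambda).$$

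We first identify the source. By (E3) there are natural equivalences
$$E(M_\rho(\Lambda_\sigma))\to E(M_n(\Lambda_\sigma))\leftarrow E(\Lambda_\sigma).$$
The projection $(\rho,\sigma)\mapsto\sigma$ is homotopy final, since its comma poset under $A$ is $\mathcal T(A)$. So the source of $\alpha$ is the colimit in the theorem.

Now check $\alpha$ on a layer of type (b). For $|\sigma|\ge2$, let $J_\sigma$ be the intersection of the ideals $\Lambda_{ij}$ with $i\ne j$ in $\sigma$. Then $J_\sigma^2\subseteq\Lambda_\sigma\subseteq J_\sigma$. Also, $J_\sigma\not\subseteq\mathfrak p$ exactly when $\sigma$ lies in one block. Hence $\operatorname{gr}\Lambda_\sigma=L_B$ if $\sigma$ lies in a block $B$, and $\operatorname{gr}\Lambda_\sigma=0$ otherwise.

The graded diagram thus vanishes outside the upward closed subset $\coprod_B\mathcal T(B)$. It is therefore left Kan extended from that subset. On the contractible poset $\mathcal T(B)$ all its maps are equivalences, so its colimit there is $E(M_B(L_B))$. Thus $\operatorname{gr}\alpha$ is the equivalence of Lemma 2.2. ∎

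## 4. Constructing the decompositions

For $i\ne j$ put $D_{ij}=(\Lambda_{ij}\cap\Lambda_{ji})^2$. This is an ideal of $R$ contained in $R_i\cap R_j\cap\Lambda_{ij}$.

Let $\Lambda'\subseteq\Lambda$ be the subring generated by the diagonal and the entries $D_{ij}$. For $i\ne j$, its entry $\Lambda'_{ij}$ is the sum of the products $D_{ii_1}D_{i_1i_2}\cdots D_{i_kj}$ along all walks from $i$ to $j$. So $\Lambda'_{ij}\subseteq R_i$, and $\Lambda'_{ij}\not\subseteq\mathfrak p$ exactly when $i$ and $j$ lie in one block of $\pi(\mathfrak p)$.

On a layer of type (b) we therefore have $\operatorname{gr}\Lambda'=\prod_BM_B(L_B)$. By Lemma 2.2, $E(\Lambda')\simeq E(\Lambda)$.

For nonempty $A\subseteq[n]$ put $\mathfrak d_A=\sum_{i\in A,\,j\notin A}D_{ij}$. If exactly one of $i,j$ lies in $A$, then $\Lambda'_{ij}\subseteq\mathfrak d_A$. Hence, for every ideal $\mathfrak a\supseteq\mathfrak d_A$, taking the $A\times A$ submatrix is a ring homomorphism
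$$c_A:\Lambda'\to M_A(R/\mathfrak a).$$

**Proof of Theorem 2.** Let $A_j$ consist of $j$ and its descendants. Put $\mathfrak b_o=0$, and put $\mathfrak b_j=\mathfrak d_{A_j}+\Lambda_{jj'}\Lambda_{j'j}$ for $j\ne o$. Since $R_a\subseteq R_j$ for $a\in A_j$, we have $\mathfrak b_j\subseteq R_j$, and $c_{A_j}$ takes values in $M_{A_j}(R_j/\mathfrak b_j)$. We obtain a map
$$c:E(\Lambda')\to\bigoplus_jE(R_j/\mathfrak b_j).$$

A connected block that meets both $A_j$ and its complement contains $j$ and $j'$. So $\mathfrak b_j$ and $\Lambda_{jj'}\Lambda_{j'j}$ lie in the same primes, namely those for which $j$ and $j'$ are in different blocks. The quotient of these two ideals is therefore locally nilpotent. This identifies the target of $c$ with the sum in the theorem.

Consider a layer of type (b). Each block has a unique vertex nearest the root, which we call its top. The ring $\operatorname{gr}(R_j/\mathfrak b_j)$ is $L_B$ if $j$ is the top of a block $B$, and is zero otherwise. So the source and target of $\operatorname{gr}c$ are both $\bigoplus_BE(L_B)$.

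If $j$ is a top, then $A_j$ is a union of blocks. The component from a block $B$ to the top $j$ vanishes unless $B\subseteq A_j$, and it is an equivalence when $j$ is the top of $B$. Thus $\operatorname{gr}c$ is triangular with invertible diagonal. ∎

**Applications.**

1. For $S$, use the path $1,2,\dots,n$. If $i<j$ lie in one block, then $I\not\subseteq\mathfrak p$, so $j\preceq j-1\preceq\dots\preceq i\preceq j$. Hence blocks are intervals. The inclusions $I_{j-1,j}^2\subseteq II_{j-1,j}\subseteq I_{j-1,j}$ then give (1).
2. For $T$, use the star with centre $1$. If $2\le j<i$ lie in one block, then $I_i\not\subseteq\mathfrak p$. Since $I_i\subseteq I$, that block contains $1$. The inclusions $I_j^2\subseteq II_j\subseteq I_j$ then give (1).
3. The interval argument in item 1 also applies to the rings of [CX1, Corollary 1.3]. For excisive theories, the formula there therefore needs no hypothesis on $J$.
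4. Theorem 2 applies to every tiled ring whose entries are totally ordered by inclusion. This includes arbitrary patterns of powers of one ideal, and all tiled orders over valuation rings. Indeed, the partitions $\pi(\mathfrak p)$ then form a chain under refinement, and a suitable tree is obtained by successively extending spanning forests of their blocks.

**Proof of Theorem 3, (1)⇒(2)⇒(3).** Let $f_1,\dots,f_n$ be an adapted basis, and let $\mathfrak a_s$ be as in the theorem. For each nonempty level set $A$ of $f_s$ we have $\mathfrak d_A\subseteq\mathfrak a_s$. Using (E3), define
$$t_s=\sum_Af_s(A)\,E(c_A):E(\Lambda')\to E(R/\mathfrak a_s).$$

On a layer of type (b), $\operatorname{gr}(R/\mathfrak a_s)$ is $L$ if $f_s$ is constant on the blocks, and is zero otherwise. On homotopy groups, $\operatorname{gr}(t_1,\dots,t_n)$ is thus a map between sums of copies of $E_*(L)$. Its matrix is $(f_s(B))$, where $s$ runs over the indices for which $f_s$ is constant on the blocks. This matrix is square and invertible over $\mathbb Z$ because the basis is adapted. This proves (2). Taking $E=KH$ gives (3). ∎

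Adapted bases can exist when no tree does. For $\mathcal P=\{\delta,\ 12|34,\ 13|24,\ 1234\}$, a tree would have to contain a 4-cycle. But the indicator functions of $\{1,2,3,4\}$, $\{1,2\}$, $\{1,3\}$ and $\{1\}$ form an adapted basis.

## 5. Necessity of the criterion

### Test rings

Let $k=\mathbb F_q$ have characteristic $p$. Let $G$ be a finite oriented graph with vertex set $V$; multiple edges are allowed. Each edge $e$ runs from $e_0$ to $e_1$ and carries a label $\pi_e\in\mathcal P$. Put
$$R_G=\Big\{(c,g)\in k^V\times\prod_ek[t]\ :\ g_e(0)=c_{e_0},\ g_e(1)=c_{e_1}\Big\}.$$
This is a reduced, finitely generated $k$-algebra. Its spectrum consists of affine lines glued according to $G$.

Let $\Omega_e$ be the ideal $t(t-1)k[t]$ in the factor $e$. For $i\ne j$, let $\Lambda_{ij}$ be the sum of those $\Omega_e$ for which $i$ and $j$ lie in one block of $\pi_e$. This defines a tiled ring $\Lambda_G$ over $R_G$ with $\Lambda_{ij}=\Lambda_{ji}$. It has type $\mathcal P$, since $\pi(\mathfrak p)=\delta$ at vertices and $\pi(\mathfrak p)=\pi_e$ at the other points of the line $e$.

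A *system* is a finitely generated free abelian group $M$ with direct summands $U_\pi$, for $\pi\in\mathcal P$, such that $U_\delta=0$. Let $H^0(G,M)$ and $H^1(G,M)$ be the kernel and cokernel of
$$d:M^V\to\bigoplus_eM/U_{\pi_e},\qquad(x_v)\mapsto(x_{e_1}-x_{e_0}).$$
From now on $M$ denotes the system $\mathbb Z^n$ in which $U_\pi$ consists of the vectors with sum zero on each block of $\pi$.

The ring $\Lambda_G$ is the pullback of
$$\prod_e\prod_{B\in\pi_e}M_B(k[t])\twoheadrightarrow\prod_e\prod_{B\in\pi_e}M_B(k)^2\leftarrow(k^n)^V.$$
The first map evaluates at $0$ and $1$, and the second forms diagonal matrices. In the Mayer–Vietoris sequence for $KH$, each copy of $K_*(k[t])=K_*(k)$ maps diagonally into a copy of $K_*(k)^2$. Cancelling these copies gives
$$0\to H^1(G,M)\otimes K_{m+1}(k)\to KH_m(\Lambda_G)\to\ker(d\otimes K_m(k))\to0.\tag{2}$$
In particular,
$$KH_0(\Lambda_G)\cong H^0(G,M)\oplus H^1(G,M)/(q-1).\tag{3}$$
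For $n=1$ these formulas compute $KH_*(R_G)$, and $d$ is the cellular coboundary of $G$.

### Proof of Theorem 3, (3)⇒(1)

*Step 1: a second system.* Whether $\mathfrak a_s\subseteq\mathfrak p$ is a monotone Boolean function of the conditions $\Lambda_{ij}\subseteq\mathfrak p$. So there is a set $Z_s\subseteq\mathcal P$, independent of $G$ and $k$, such that in every $R_G$ we have $\mathfrak a_s\subseteq\mathfrak p$ exactly when $\pi(\mathfrak p)\in Z_s$.

Discard the indices with $Z_s=\emptyset$, since for them $R_G/\mathfrak a_s=0$. For the remaining indices, monotonicity gives $\delta\in Z_s$. Thus $(R_G/\mathfrak a_s)_{\rm red}=R_{G_s}$, where $G_s$ has all the vertices of $G$ and the edges labelled in $Z_s$.

Define a system $M'=\mathbb Z^r$ by letting $U'_\pi$ be spanned by the basis vectors $\varepsilon_s$ with $\pi\notin Z_s$. Its map $d$ is the direct sum of the coboundaries of the graphs $G_s$.

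For a prime $\ell$, choose $q\equiv1\pmod\ell$. Compare ranks and torsion subgroups in the assumed isomorphism, using formula (3). For every labelled graph we get
$$\operatorname{rk}H^0(G,M)=\operatorname{rk}H^0(G,M'),\qquad H^1(G,M)/\ell\cong H^1(G,M')/\ell.$$
The graph with a single vertex gives $r=n$. A single edge joining two vertices gives $\operatorname{rk}U_\pi=\operatorname{rk}U'_\pi$. So the two complexes always have the same Euler characteristic. It follows that
$$h(G):=\dim_{\mathbb F_\ell}\ker(d\otimes\mathbb F_\ell)$$
is the same for $M$ and $M'$.

*Step 2: sums of intersections.* For $X\subseteq\mathcal P$ put
$$U_X=\bigcap_{\pi\in X}U_\pi\subseteq M,\qquad \bar U_X=\bigcap_{\pi\in X}(U_\pi/\ell)\subseteq M/\ell,$$
with $U_\emptyset=M$ and $\bar U_\emptyset=M/\ell$.

Given nonempty sets $X_1,\dots,X_a$, let $G$ have vertices $0,\dots,a$, and one edge from $t-1$ to $t$ for each label in $X_t$. Let $G^+$ be obtained by adding an edge labelled $\delta$ from $0$ to $a$. Using the coordinates $x_0$ and $x_t-x_{t-1}$, we find
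$$h(G)=n+\sum_t\dim\bar U_{X_t},\qquad h(G^+)=n+\dim\ker\Big(\bigoplus_t\bar U_{X_t}\to M/\ell\Big).$$
Hence $\dim\sum_t\bar U_{X_t}=h(G)-h(G^+)$. By Step 1, this equals the corresponding dimension for the coordinate system $M'$. In particular, it does not depend on $\ell$.

*Step 3: a common basis.* The group $U_X$ is the kernel of $M\to\bigoplus_{\pi\in X}M/U_\pi$, a map of free abelian groups. So $U_X/\ell$ embeds in $\bar U_X$, with equality for almost all $\ell$. By Step 2, equality holds for all $\ell$.

Put $N_X=U_X/\sum_{Y\supsetneq X}U_Y$. By Step 2 again, for every $\ell$ the dimension of $N_X/\ell$ is
$$m_X=\#\{s:\mathcal P\setminus Z_s=X\}.$$
So $N_X$ is free of rank $m_X$.

Lift a basis of each $N_X$ to $U_X$. By descending induction on $X$, the lifts belonging to the sets $Y\supseteq X$ span $U_X$. There are $\sum_Xm_X=n$ lifts in all, so they form a basis of $M$. Each $U_\pi$ is spanned by a subset of this basis.

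The annihilator of $U_\pi$ is the group of functions constant on the blocks of $\pi$. Hence the dual basis is adapted. ∎

### Proof of Theorem 4

Take $n=3$ and $k=\mathbb F_5$, and let $G$ be the complete graph on four vertices. Colour its three perfect matchings by $c=1,2,3$. Label the edges of colour $c$ by the two-block partition in which $\{c\}$ is a block. Put $R=R_G$ and $\Lambda=\Lambda_G$.

Write $M=\mathbb Z\varepsilon_1\oplus M_0$, where $M_0$ is the lattice of vectors with sum zero. Every $U_\pi$ lies in $M_0$. For colour $c$, the coordinate $x_c$ identifies $M_0/U_\pi$ with $\mathbb Z$. Thus $d$ is the direct sum of the coboundary of $G$ and a map $d':M_0^4\to\mathbb Z^6$.

Consider integer functions on the twelve half-edges of $G$. Summing at each vertex gives a surjection onto $\mathbb Z^4$, with kernel $M_0^4$. Taking the difference along each edge gives a surjection onto $\mathbb Z^6$. We can compute the cokernel of the combined map $\mathbb Z^{12}\to\mathbb Z^4\oplus\mathbb Z^6$ by restricting to the kernel of either surjection. This identifies $\operatorname{coker}d'$ with the cokernel of the unsigned incidence map $\mathbb Z^6\to\mathbb Z^4$.

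The image of the latter map is the lattice of vectors with even sum. Hence $H^1(G,M)\cong\mathbb Z^3\oplus\mathbb Z/2$.

By Quillen's computation, $K_{2j}(k)=0$ and $K_{2j-1}(k)=\mathbb Z/(5^j-1)$ for $j\ge1$. So for $m\ge1$ one of the outer terms in (2) vanishes. The Smith normal form of $d$ has an entry $2$. Therefore (2) and (3) show that $KH_m(\Lambda)$ has a direct summand $\mathbb Z/2$ for every $m\ge0$.

Now let $\mathfrak a$ be any ideal of $R$. Then $(R/\mathfrak a)_{\rm red}$ is the product of $R_{G'}$, for a possibly empty subgraph $G'$, and finitely many finite fields of characteristic 5. The cohomology of a graph is free. By (2) and (3), $KH_m(R/\mathfrak a)$ is thus a sum of copies of $\mathbb Z$ and of groups $\mathbb Z/(5^j-1)$.

Since $4\mid5^j-1$, every element of order two in any direct sum of such groups is divisible by two. This remains true after inverting 5. It is false in a group with a direct summand $\mathbb Z/2$. ∎

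## 6. Integral decompositions

We use two standard results.

**Localization** (Neeman–Thomason; see [N] and [LT1, §1]). Let $e$ be an idempotent in a unital ring $A$, and put $f=1-e$. The idempotent-completed quotient $\operatorname{Perf}(A)/\operatorname{Perf}(eAe)$ is generated by $fA$. If $Q$ is the derived endomorphism ring of this generator, there is a fibre sequence
$$K(eAe)\to K(A)\to K(Q).$$
On right modules, the localization functor is $X\mapsto\operatorname{cone}(Xe\otimes^L_{eAe}eA\to X)$. Hence
$$Q\simeq\operatorname{cone}\big(fAe\otimes^L_{eAe}eAf\to fAf\big).\tag{4}$$
In particular, $Q$ is connective and $H_0Q=A/AeA$. If $A$ is an algebra over a commutative ring $R$, then so is $Q$.

**Connectivity** ([Wa, Propositions 1.1 and 1.2]; see [LT1, §2] for nonconnective $K$). Let $Q$ be a connective dg ring, let $c\ge1$, and suppose that $H_iQ=0$ for $0<i<c$. Then the fibre of $K(Q)\to K(H_0Q)$ has no homotopy below degree $c+1$, and
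$$\pi_{c+1}\operatorname{fib}\big(K(Q)\to K(H_0Q)\big)\cong HH_0(H_0Q;H_cQ).\tag{5}$$
Taking $c=1$ shows that $K_m(Q)\cong K_m(H_0Q)$ for $m\le1$. If $Q$ is an algebra over a commutative ring that surjects onto $H_0Q$, the right side of (5) is $H_cQ$.

Let $i\ne j$ be indices of a matrix subring $\Lambda$. Let $\rho$ send $j$ to $i$ and fix the other indices. Say that $j$ *folds onto* $i$ if $\Lambda_{ab}\subseteq\Lambda_{\rho(a)\rho(b)}$ for all $a,b$.

**Lemma 6.1.** Suppose that $j$ folds onto $i$, and put $e=1-e_{jj}$. Then $K(\Lambda)\simeq K(e\Lambda e)\oplus K(Q)$, with $Q$ as in (4).

*Proof.* Regard $\Lambda$ as a preadditive category whose objects are the indices, with $\operatorname{Hom}(b,a)=\Lambda_{ab}$. The map $\rho$ and the given inclusions define an additive retraction onto the full subcategory omitting $j$. It induces a left inverse of $\operatorname{Perf}(e\Lambda e)\to\operatorname{Perf}(\Lambda)$. So the localization sequence splits. ∎

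**Proof of Theorem 5.**

(a) In the corner of $S$ on the indices $\{1,\dots,j\}$, the index $j$ folds onto $j-1$. Indeed, the diagonal entries agree, and for $a<j$ we have
$$S_{ja}=I\subseteq S_{j-1,a},\qquad S_{aj}=I_{aj}\subseteq S_{a,j-1}.$$
Apply Lemma 6.1 for $j=n,n-1,\dots,2$. By (4), the resulting dg ring $Q_j$ has
$$H_0Q_j=R\Big/\sum_{a<j}II_{aj}=R/II_{j-1,j}.$$

In the corner of $T$ on $\{1,j,j+1,\dots,n\}$, the index $j$ folds onto $1$. Indeed, $T_{11}=R$, and for $l>j$ we have
$$T_{jl}=I_l=T_{1l},\qquad T_{lj}=I_{lj}\subseteq I=T_{l1}.$$
Apply Lemma 6.1 for $j=2,\dots,n$, and read off $H_0Q'_j$ from (4). The last assertion of (a) follows from connectivity.

(b) Suppose that $x\in I_{j-1,j}\setminus II_{j-1,j}$. Then $x^2=0$ in the commutative ring $H_0Q_j$, so $1+x$ is a nontrivial unit there. Its class in $K_1(Q_j)=K_1(H_0Q_j)$ is nontrivial, by the determinant. It becomes trivial in $K_1(R/I_{j-1,j})$. So the map is not injective on $K_1$.

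Conversely, suppose that $II_{j-1,j}=I_{j-1,j}$ for all $j$. It suffices to show that each $Q_j$ has no higher homology. We check this in (4) after localizing at a prime $\mathfrak p$.

* If $I\not\subseteq\mathfrak p$, the row $(I,\dots,I)$ becomes the last row of the smaller corner ring, which is projective. The map in (4) becomes the inclusion $(I_{j-1,j})_{\mathfrak p}\to R_{\mathfrak p}$.
* If $I\subseteq\mathfrak p$, Nakayama's lemma gives $(I_{j-1,j})_{\mathfrak p}=0$. Then the whole column $(I_{aj})_{a<j}$ vanishes at $\mathfrak p$.

In both cases the cone has homology only in degree zero.

(c) The index $2$ folds onto $1$, so Lemma 6.1 gives the decomposition. We have $H_0Q=R/JI$. Dimension shifting gives $H_cQ\cong\operatorname{Tor}^R_{c+1}(R/J,R/I)$ for $c\ge1$. If these groups all vanish, then $Q\simeq R/JI$. For commutative $R$, the converse follows from (5). ∎

**Example 6.2.** Let $p$ be an odd prime. In Theorem 5(c), take $R=\mathbb Z/p^2$ and $I=J=(p)$. Then $H_0Q=R$, and the structure map $R\to Q$ splits the truncation $Q\to R$. Also $H_1Q=\operatorname{Tor}_2^R(\mathbb F_p,\mathbb F_p)=\mathbb Z/p$. Classically, $K_2(\mathbb Z/p^2)=K_2(\mathbb F_p)=0$. So (5) gives
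$$K_1(\Lambda)\cong R^\times\times R^\times,\qquad K_2(\Lambda)\cong\mathbb Z/p.$$
The first isomorphism shows that (1) fails integrally in degree one. Since $K_2$ vanishes on every quotient of $R$, the second shows that there is no integral decomposition of $2\times2$ rings in terms of ordinary quotients of $R$. The dg rings in Theorem 5 therefore cannot in general be replaced by such quotients.

## 7. Proof of Theorem 6

Write $\iota$ for the map to $K(R)$ induced by inclusion in the full matrix ring. Write $\chi_i$ for the map to $K(R/I)$ given by the $i$-th diagonal entry. Thus $\varphi=(\iota,(\chi_i)_{i\ne b})$ for some $b\in P$.

Let $W$ be the right $\Gamma$-module of rows $R^n$. For a complex $U$ of left $R$-modules, let $U^n$ be the complex of columns. It is a complex of left modules over $M_n(R)$, and hence over $\Gamma$.

*Step 1: reduction to a dg ring.* Adjoin a greatest element $\infty$ to $P$, and let $\Gamma^+$ be the corresponding ring.

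For the idempotent $e_{\infty\infty}$, formula (4) gives the ordinary triangular ring $\Gamma/M_n(I)$. The localization sequence is split by $\iota$. The K-theory of a triangular ring is that of its diagonal [BK]. Hence
$$(\iota,(\chi_i)_{i\in P}):K(\Gamma^+)\to K(R)\oplus K(R/I)^n$$
is an equivalence.

Apply [BK] also to $\Gamma^+/M_{n+1}(I)$. It shows that, on homotopy groups, the reduction of $\iota$ modulo $I$ equals $\chi_\infty+\sum_{i\in P}\chi_i$. So we may replace $\chi_b$ by $\chi_\infty$ in the equivalence above. This identifies $\varphi$ with the map $K(\Gamma)\to\operatorname{fib}\chi_\infty$.

For the idempotent $1-e_{\infty\infty}$, localization gives a fibre sequence $K(\Gamma)\to K(\Gamma^+)\to K(Q)$, where
$$Q\simeq\operatorname{cone}(W\otimes^L_\Gamma I^{\oplus n}\to R),\qquad H_0Q=R/I.$$
The map $\chi_\infty$ is the composite $K(\Gamma^+)\to K(Q)\to K(R/I)$. Therefore
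$$\operatorname{cofib}\varphi\simeq\operatorname{fib}\big(K(Q)\to K(R/I)\big).\tag{6}$$

For connective $U$, put $\Delta(U)=\operatorname{fib}(W\otimes^L_\Gamma U^n\to U)$. The fibre of $Q\to R/I$ is then $\Sigma\Delta(I)$.

*Step 2: a recursion.* Put $\Phi U=I\otimes^L_RU\otimes\tilde C$. We claim that there is a cofibre sequence
$$\Sigma\Delta(\Phi U)\to\Delta(U)\to R/I\otimes^L_RU\otimes\tilde C.\tag{7}$$

Let $\mathbb ZP\subseteq M_n(\mathbb Z)$ be the incidence ring, spanned by the $e_{ij}$ with $i\ge j$. It maps to $\Gamma$. The column $\mathbb Z^n$ has the projective resolution $F$ over $\mathbb ZP$ given by
$$F_a=\bigoplus_{i_0>\dots>i_a}\mathbb ZP\,e_{i_0i_0}.$$
This is a resolution because $e_{ii}F$ is the chain complex of the contractible poset $P_{\le i}$.

Represent $U$ by a nonnegatively graded complex of free modules. For $X$ equal to $M_n(I)$, $\Gamma$, $\Gamma/M_n(I)$ or $M_n(R)$, put
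$$X_U=(X\otimes_{\mathbb ZP}F)\otimes_RU.$$
Here $R$ acts on $X$ by right scalar multiplication, which commutes with the action of $\mathbb ZP$. Then $\Gamma_U$ is a complex of projective $\Gamma$-modules, and
$$M_n(I)_U=(IU\otimes C)^n,\qquad M_n(R)_U=(U\otimes C)^n,\qquad(\Gamma/M_n(I))_U\simeq(U/IU)^n.$$

By the last equivalence, the augmentation $\Gamma_U\to U^n$ has the same homotopy fibre as $(IU\otimes C)^n\to(IU)^n$. That fibre is $(\Phi U)^n$. We obtain a map of fibre sequences
$$\begin{array}{ccccc}(\Phi U)^n&\to&\Gamma_U&\to&U^n\\ \downarrow&&\downarrow&&\|\\ (U\otimes\tilde C)^n&\to&(U\otimes C)^n&\to&U^n.\end{array}$$
Apply $W\otimes^L_\Gamma-$ to the top row and $W\otimes_{M_n(R)}-$ to the bottom row. The middle vertical map becomes the identity of $U\otimes C$. Hence
$$\Delta(U)\simeq\operatorname{cone}\big(W\otimes^L_\Gamma(\Phi U)^n\to U\otimes\tilde C\big).$$
The map in this cone factors through $\Phi U\to U\otimes\tilde C$. The octahedral axiom now gives (7).

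*Step 3: the lowest homology.* Call a complex *$d$-connective* if its homology vanishes below degree $d$. Suppose that $\Theta$ is $d$-connective.

For $U=\Phi^wI$ with $w\ge0$, the last term of (7) is obtained from $\Theta$ by derived tensoring with $w$ copies of $I$ and $w$ copies of $\tilde C$. So it is also $d$-connective.

All the complexes $\Delta(\Phi^wI)$ are $(-1)$-connective. By (7), if they are all $a$-connective, then they are all $\min(a+1,d)$-connective. By induction they are all $d$-connective. Applying (7) once more gives $H_d\Delta(I)\cong H_d\Theta$. Therefore
$$H_iQ=0\quad(0<i\le d),\qquad H_{d+1}Q\cong H_d\Theta.$$

If $\Theta$ is acyclic, then $Q\simeq R/I$, and (6) proves (a).

If $R$ is commutative, then (5) and (6) show that the lowest nonzero homotopy group of $\operatorname{cofib}\varphi$ is $\pi_{d+2}\cong H_d\Theta$. This proves (b).

Finally, if $\tilde H_*(P;\mathbb Z)=0$, then $\tilde C$ is contractible, so $\Theta$ is acyclic for all $(R,I)$. For the converse, take $R=\mathbb Z[t]$ and $I=(t)$. Then $\Theta\simeq\tilde C$, and (b) applies. ∎

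## References

[BK] A. J. Berrick, M. E. Keating, *The K-theory of triangular matrix rings*, Contemp. Math. 55 (1986), Part I, 69–74.

[CX1] H. Chen, C. Xi, *Algebraic K-theory of endomorphism rings*, arXiv:1208.1599.

[CX2] H. Chen, C. Xi, *Recollements of derived categories II: Algebraic K-theory*, arXiv:1212.1879.

[LT1] M. Land, G. Tamme, *On the K-theory of pullbacks*, Ann. of Math. 190 (2019), 877–930.

[LT2] M. Land, G. Tamme, *On the K-theory of pushouts*, arXiv:2304.12812.

[N] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992), 547–566.

[Wa] F. Waldhausen, *Algebraic K-theory of topological spaces I*, Proc. Sympos. Pure Math. 32, Part 1 (1978), 35–60.

[We] C. Weibel, *The K-book*, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

[X] C. Xi, *Higher algebraic K-groups and $\mathcal D$-split sequences*, arXiv:1107.5380.
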